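\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}

\title{Confidence sets in sparse regression: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Nickl and van de Geer
that, in the linear model with $p\ge n$, honest confidence sets adapting to
sparsity exist if and only if the sparsity classes are separated at rate
$n^{-1/4}$. The same argument yields their results for sub-Gaussian designs, for
highly sparse alternatives and for $p\le n$, in the last case without norm
constraints on the parameter. All upper bounds follow from one inequality for the
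residual sum of squares, and all lower bounds from one second moment. No chaining,
peeling, $U$-statistics or sample splitting are needed.
\end{abstract}

\noindent\textit{MSC:} Primary 62J05; secondary 62G15.\\
\textit{Keywords:} adaptive confidence set, composite testing, best subset
selection, separation rate.

\section{Introduction}

Suppose that we observe the pair $(Y,X)$ in the regression model
\begin{equation}\label{model}
Y=X\theta+\eps,
\end{equation}
with a random $n\times p$ design $X$, an unknown $\theta\in\R^p$, and noise
$\eps\sim N(0,I_n)$ independent of $X$. In this section the entries of $X$ are
i.i.d.\ standard normal. General designs appear in Section~\ref{main}.

We write $P_\theta$ and $E_\theta$ for probability and expectation under
\eqref{model}, $\|\cdot\|$ for the Euclidean norm and $|C|_2$ for the diameter of a
set $C$. All limits are taken as
\[
m=\min(n,p)\to\infty .
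\]
Let $B_0(k)$ be the set of vectors with at most $k$ nonzero coordinates. Two
sparsity levels are given, positive integers
\[
k_0\asymp p^{1-\beta_0},\qquad k_1\asymp p^{1-\beta_1},\qquad
0<\beta_1<\beta_0\le1,
\]
where $\asymp$ means that the ratio is bounded away from zero and infinity. In
particular $k_0=o(k_1)$.

A vector in $B_0(k)$ can be estimated with squared error of order $(k\log p)/n$
without knowledge of $k$. \citet{NvdG13} asked whether a confidence set can have
squared diameter of that order too. Their first result is that it can, up to an
additive term $n^{-1/2}$. We prove it in the following slightly stronger form.

\begin{theorem}\label{full}
Let $k_1=o(n/\log p)$ and $0<\alpha<1$. There is a confidence ball $C$ with
$\liminf\inf_{\theta\in\R^p}P_\theta(\theta\in C)\ge1-\alpha$ such that, uniformly
in $k\le k_1$ and $\theta\in B_0(k)$,
\[
|C|_2^2=O_P\Bigl(\frac{k\log p}{n}+\frac{\sqrt m}{n}\Bigr).
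\]
\end{theorem}

To do better one has to give up the vectors that lie close to $B_0(k_0)$ but not in
it. For a sequence $\rho=\rho_{np}\ge0$ put
\[
\tilde B_0(k_1,\rho)=\Bigl\{\theta\in B_0(k_1):
\inf_{\vartheta\in B_0(k_0)}\|\theta-\vartheta\|\ge\rho\Bigr\},\qquad
\Theta(\rho)=B_0(k_0)\cup\tilde B_0(k_1,\rho).
\]
A confidence set $C$ is \emph{honest} over $\Theta(\rho)$ if
\begin{equation}\label{honest}
\liminf\ \inf_{\theta\in\Theta(\rho)}P_\theta(\theta\in C)\ge1-\alpha,
\end{equation}
and \emph{adaptive} if, for some constant $L$,
\begin{align}
\limsup\ \sup_{\theta\in B_0(k_0)}
P_\theta\Bigl(|C|_2^2>L\,\frac{k_0\log p}{n}\Bigr)&\le\alpha',\label{ad0}\\
\limsup\ \sup_{\theta\in\tilde B_0(k_1,\rho)}
P_\theta\Bigl(|C|_2^2>L\,\frac{k_1\log p}{n}\Bigr)&\le\alpha'.\label{ad1}
\end{align}
The main theorem of \citet{NvdG13} determines how large $\rho$ must be.

\begin{theorem}[Nickl and van de Geer]\label{gauss}
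Let $p\ge n$, $\beta_1\le1/2<\beta_0$, $k_0=o(\sqrt n/\log p)$ and
$k_1=o(n/\log p)$. Let $\alpha,\alpha'>0$ satisfy $2\alpha+\alpha'<1$. There are
constants $c,L_0>0$ such that a confidence set with properties
\eqref{honest}--\eqref{ad1} exists if $\rho\ge L_0n^{-1/4}$, and none exists if
$\liminf n^{1/4}\rho<c$. Moreover, $n^{-1/4}$ is the minimax rate of testing
\begin{equation}\label{test}
H_0:\theta\in B_0(k_0)\quad\text{against}\quad H_1:\theta\in\tilde B_0(k_1,\rho).
\end{equation}
\end{theorem}

Our purpose is to give a short proof of this theorem and of its extensions in the
same paper. The original upper bounds use three different tests and a
sample-splitting construction. Their analysis rests on Dudley's entropy bound,
Gaussian concentration, peeling, an oracle inequality and, for $p\le n$, on
$U$-statistics and Talagrand's inequality. The original lower bounds are deduced
from the detection theory of \citet{ITV10}.

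We replace the upper bound arguments by one inequality. With probability tending to
one, for all $1\le k\le k_1$ and all $\vartheta\in B_0(k)$,
\[
\|Y-X\vartheta\|^2\ \ge\ \|\eps\|^2+\frac n4\|\vartheta-\theta\|^2-16k\log p .
\]
The loss of every sparse fit is thus controlled by its residuals, up to the single
unknown number $\|\eps\|^2$, and it remains to estimate that number. One may use
$n$, with error of order $\sqrt n$. One may use $p$ plus the residual sum of squares
of the full model, with error of order $\sqrt p$. Or one may use the residual sum of
squares of the best $k_1$-sparse fit, with error of order $k_1\log p$. These three
errors, divided by $n$, are the three squared separation rates of \citet{NvdG13}.

Parts of the problem have been treated again since. \citet{C15}, \citet{CG18} and
\citet{CV21} obtain upper bounds for confidence sets, loss estimation and sparsity
testing, respectively, and \citet{ZLZ23} construct confidence sets for $X\theta$
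that are honest over $\R^p$. These works split the sample and build on risk bounds
for the Lasso or its relatives. Their procedures are computationally feasible, which
ours, like the original ones, are not. On the negative side, \citet{CN15} integrate
the second moment of the likelihood ratio over a Gaussian design in trace
regression, and \citet{CCCTW19} prove the detection lower bound for isotropic
sub-Gaussian designs. Our lower bound is of the same type and is not new as a
statement about detection. We prove it in full, using the classical prior with one
spike per block \citep[see][]{J19}, for which the second moment factorises.

The other ingredients also have a history. The passage between tests and confidence
sets is due to \citet{HN11} and \citet{BN13}. Projecting the noise on each candidate
model is the standard way to analyse best subset selection \citep{BM01,RH23}, and
projecting on all columns of $X$ is the analysis of variance, used for detection by
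\citet{ACP11}. From \citet{NvdG13} we keep the minimum residual test, a net argument
for the design, and the device of adjoining $X\theta$ to each model. Selecting the
model with the smallest confidence radius is in the spirit of \citet{B04}. What is
new, to our knowledge, is the reduction of all the upper bounds to the displayed
inequality and the estimation of $\|\eps\|^2$.

\section{Main results}\label{main}

All regimes are described by the rate
\[
\rho^*=\sqrt{\Delta/n},\qquad \Delta=\min\bigl(\sqrt m,\ k_1\log p\bigr).
\]
Write $\Sigma=EX^TX/n$ and $\|u\|_\Sigma^2=u^T\Sigma u$. One design condition is
used throughout.

\begin{condition}\label{design}
The rows of $X$ are independent, and there are constants $K\ge1$ and $\Lambda>0$
such that:
\begin{itemize}
\item[(a)] $E\exp\bigl((Xu)_i^2/K^2\bigr)\le2$ for all $i$ and all $u$ with
$\|u\|_\Sigma\le1$;
\item[(b)] $\|u\|_\Sigma\ge\Lambda\|u\|$ for all $u$.
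\end{itemize}
\end{condition}

The rows need not be identically distributed. Standard Gaussian design satisfies the
condition with $\Sigma=I$, $K=2$ and $\Lambda=1$. Condition~2 of \citet{NvdG13} is
the same with an arbitrary constant in place of the bound $2$ in (a). By Jensen's
inequality this only changes $K$.

Their Condition~1 concerns i.i.d.\ entries of mean zero and variance one, and both
of its versions imply $E\exp(h_0X_{11}^2)=O(1)$ for some $h_0>0$. It therefore
implies Condition~\ref{design} with $\Sigma=I$. Indeed, let
$\|W\|_{\psi_2}=\inf\{t>0:Ee^{W^2/t^2}\le2\}$. For independent centred variables,
$\|\sum_jW_j\|_{\psi_2}^2$ is at most an absolute constant times
$\sum_j\|W_j\|_{\psi_2}^2$ \citep[Proposition 2.6.1]{V18}, and we apply this to
$W_j=X_{ij}u_j$.

\begin{theorem}\label{general}
Assume Condition~\ref{design} and $k_0=o(\sqrt m/\log p)$.
\begin{itemize}
\item[\textup{(A)}] \textup{Lower bound.} Let $\Sigma=I$, $M>0$ and $0<\delta<1$.
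There is $c>0$ such that, for $m$ large and $\rho\le c\rho^*$, every test $\Psi$
satisfies
\[
E_0\Psi+\sup_{\theta\in\tilde B_0(k_1,\rho),\ \|\theta\|_1\le M}E_\theta(1-\Psi)
\ge1-\delta .
\]
If $2\alpha+\alpha'<1-\delta$ and a confidence set satisfies \eqref{honest} and
\eqref{ad0}, even with $\theta$ restricted to $\|\theta\|_1\le M$, then
$\liminf\rho/\rho^*\ge c$.
\item[\textup{(B)}] \textup{Upper bound.} Let $k_1=o(n/\log p)$ and $0<\gamma<1$.
There is $L_0$, depending only on $\gamma$ and $\Lambda$, such that the following
holds for $\rho\ge L_0\rho^*$. The problem \eqref{test} has a test whose two maximal
error probabilities are at most $\gamma+o(1)$, and there is a confidence ball
satisfying \eqref{honest}--\eqref{ad1} with $\alpha=\alpha'=\gamma$ and
$L=256/\Lambda^2$.
\end{itemize}
\end{theorem}

For given levels $\alpha,\alpha'$ one takes $\gamma=\min(\alpha,\alpha')$ in (B).
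Theorem~\ref{full} will also be proved under Condition~\ref{design}.

\subsection{The case $p\ge n$}

If $\beta_1\le1/2$, then eventually $k_1\log p\ge\sqrt p\ge\sqrt n$, so that
$\rho^*=n^{-1/4}$. This gives Theorem~\ref{gauss} and its version for general
designs, Theorem~3 of \citet{NvdG13}.

If $\beta_1>1/2$, then $k_1\log p=o(\sqrt p)$, so that eventually
\[
\rho^*=\min\bigl(n^{-1/4},\sqrt{(k_1\log p)/n}\bigr),
\]
and our assumption on $k_0$ reduces to $k_0=o(\sqrt n/\log p)$. This is their
Theorem~4, and here $p\ge n$ is not needed. Their assumption $\log^3p=o(n)$ in the
lower bounds can be dropped in both cases.

\subsection{The case $p\le n$}

If $\beta_1\le1/2<\beta_0$, then the assumption on $k_0$ holds automatically and
eventually $\rho^*=p^{1/4}n^{-1/2}$. Theorem~5 of \citet{NvdG13} establishes this
rate over $\ell^1$- and $\ell^2$-balls of radius $M$. Both contain the $\ell^1$-ball
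in (A), and (B) holds with no norm constraint, so their theorem follows. Its side
conditions are not needed, namely $p=O(n^{2/3})$ for the $\ell^1$ lower bound,
bounded uncorrelated entries for the upper bounds, and $\beta_0=1$ with
$k_1=o(\sqrt{n/\log p})$ for the $\ell^2$ upper bound.

\section{Proofs}

We prove the lower bound in Section~\ref{lower} and the upper bound in
Section~\ref{upper}. Each uses one lemma from Section~\ref{rest}, which ends with
the proof of Theorem~\ref{full}. Note that the hypotheses of Theorem~\ref{general}
give $k_0\log p=o(\Delta)$.

\subsection{Proof of Theorem \ref{general}(A)}\label{lower}

Put
\[
k=\min\bigl(k_1,\lfloor\sqrt m\rfloor\bigr),\qquad \tau^2=s\Delta/n,
\]
where the constant $0<s\le M^2$ is chosen below. Take $k$ disjoint blocks of
$b=\lfloor p/k\rfloor\ge p/(2k)$ coordinates. Independently in each block, pick one
coordinate uniformly and give it the value $\pm\tau/\sqrt k$ with a fair sign. Set
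all other coordinates to zero. This defines a prior $\pi$ with finite support $T$.

Every $\theta\in T$ has $\|\theta\|=\tau$ and $\|\theta\|_1^2=k\tau^2\le sm/n\le M^2$.
Its distance from $B_0(k_0)$ is $\tau\sqrt{1-k_0/k}$, and $k_0=o(k)$. Hence
$T\subset\tilde B_0(k_1,\rho)$ for $m$ large whenever $\rho\le\tau/2$.

The likelihood ratio of the mixture $\int P_\theta\,d\pi(\theta)$ with respect to
$P_0$ is
\[
Z=\int\exp\bigl(\langle Y,X\theta\rangle-\|X\theta\|^2/2\bigr)\,d\pi(\theta).
\]
Let $\theta,\theta'$ be independent draws from $\pi$, independent of $X$. Integrate
first over $Y\sim N(0,I_n)$, and then over $X$ by Lemma~\ref{mgf} below, with
$u=\theta/\tau$, $v=\theta'/\tau$ and $t=\tau^2\to0$. Since $n\tau^4\le s^2$, we get
for $m$ large
\[
E_0Z^2=Ee^{\langle X\theta,X\theta'\rangle}
\le e^{K^4s^2}\,Ee^{n\langle\theta,\theta'\rangle}.
\]
The blocks contribute independently to $n\langle\theta,\theta'\rangle$. Each
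contributes $\pm s\Delta/k$ with probability $1/(2b)$ for either sign, and zero
otherwise. Therefore
\[
Ee^{n\langle\theta,\theta'\rangle}
=\Bigl(1+\frac{\cosh(s\Delta/k)-1}{b}\Bigr)^k\le e^\eta,\qquad
\eta=\frac{2k^2}{p}\bigl(\cosh(s\Delta/k)-1\bigr).
\]
If $\beta_1\le1/2$, then $\Delta/k\le\sqrt m/k\le A$ for a constant $A$, and
$k^2\le p$, so $\eta\le2(\cosh(sA)-1)$. (For $m$ large, $A=2$ will do if
$\beta_1<1/2$ or $k_1/\sqrt p\to1$.) If $\beta_1>1/2$, we use
$\Delta/k\le\max(\log p,2)$ to get $\eta=O(k_1^2p^{s-1})$, which tends to zero when
$s<2\beta_1-1$. In either case we can fix $s$ so small that $E_0Z^2\le1+\delta^2$
for $m$ large. By the Cauchy--Schwarz inequality, every test then satisfies
\begin{equation}\label{lecam}
E_0\Psi+\max_{\theta\in T}E_\theta(1-\Psi)\ge1-E_0[(Z-1)\Psi]
\ge1-\sqrt{E_0Z^2-1}\ge1-\delta .
\end{equation}
This is the first claim, with $c=\sqrt s/2$, since $c\rho^*=\tau/2$.

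Now let $C$ be a confidence set as in the second claim, and suppose that
$\rho\le\tau/2$ along a subsequence. Take $\Psi=1\{C\cap T\ne\varnothing\}$. For
$\theta\in T$, the event $\Psi=0$ implies $\theta\notin C$. For $\theta=0$, the event
$\Psi=1$ implies that $0\notin C$ or $|C|_2\ge\tau$, and eventually
$\tau^2>L(k_0\log p)/n$. By \eqref{honest} and \eqref{ad0}, the left side of
\eqref{lecam} is at most $2\alpha+\alpha'+o(1)$ along the subsequence, a
contradiction.\qed

\subsection{Proof of Theorem \ref{general}(B)}\label{upper}

Let $\hat\theta_k$ minimise $\|Y-X\vartheta\|^2$ over $\vartheta\in B_0(k)$, and let
$R_k$ be the minimum. (To be definite, take the first optimal support in a fixed
order and the solution of least norm on it.) Put $a=\Lambda^2/4$. By
Lemma~\ref{basic} below, there is an event $\mathcal E_\theta$, whose probability
tends to one uniformly in $\theta\in\R^p$, on which
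\begin{equation}\label{key}
an\|\hat\theta_k-\theta\|^2\le R_k-\|\eps\|^2+16k\log p,\qquad 1\le k\le k_1 .
\end{equation}
If $\theta\in B_0(k)$, then $R_k\le\|\eps\|^2$ by definition. In that case
\eqref{key} gives, on $\mathcal E_\theta$,
\begin{equation}\label{fit}
an\|\hat\theta_k-\theta\|^2\le16k\log p\qquad\text{and}\qquad
\bigl|R_k-\|\eps\|^2\bigr|\le16k\log p .
\end{equation}

\emph{Estimating $\|\eps\|^2$.} Let $\Pi$ be the orthogonal projection on the column
space of $X$, and put $S_0=\|Y-\Pi Y\|^2+\rank X$. Whatever $\theta$ is,
$\|\eps\|^2-S_0=\|\Pi\eps\|^2-\rank X$. Given $X$, this is a centred chi-square
variable, so
\begin{equation}\label{anova}
E_\theta\bigl(S_0-\|\eps\|^2\bigr)^2=2E\rank X\le2m .
\end{equation}
Let $S=S_0$ if $\Delta=\sqrt m$, and $S=R_{k_1}$ otherwise. Put
$D=\max(16,\sqrt{2/\gamma})$ and
\[
\mathcal G_\theta=\mathcal E_\theta\cap
\bigl\{\,\bigl|S-\|\eps\|^2\bigr|\le D\Delta\bigr\}.
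\]
Then $P_\theta(\mathcal G_\theta)\ge1-\gamma-o(1)$ uniformly in $\theta\in B_0(k_1)$.
This follows from \eqref{anova} and Chebyshev's inequality in the first case, and
from \eqref{fit} in the second.

\emph{The test.} Define $\Psi=1\{R_{k_0}>S+D\Delta\}$ and work on
$\mathcal G_\theta$. If $\theta\in B_0(k_0)$, then $R_{k_0}\le\|\eps\|^2\le S+D\Delta$,
so $\Psi=0$. If $\theta\in\tilde B_0(k_1,\rho)$, then
$\|\hat\theta_{k_0}-\theta\|\ge\rho$, and \eqref{key} gives
\[
R_{k_0}\ge S-D\Delta+an\rho^2-16k_0\log p .
\]
So $\Psi=1$ as soon as
\begin{equation}\label{sep}
an\rho^2>2D\Delta+16k_0\log p .
\end{equation}
With $L_0^2=3D/a$ this holds for $m$ large, because $k_0\log p=o(\Delta)$. The test
is therefore correct on $\mathcal G_\theta$ for every $\theta\in\Theta(\rho)$.

\emph{The confidence ball.} With $k_\Psi$ equal to $k_0$ or $k_1$ according to the
value of $\Psi$, take
\[
C=\bigl\{\vartheta:an\|\vartheta-\hat\theta_{k_\Psi}\|^2\le16k_\Psi\log p\bigr\}.
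\]
Let $\theta\in\Theta(\rho)$. On $\mathcal G_\theta$ we have $\theta\in B_0(k_\Psi)$,
so $\theta\in C$ by \eqref{fit}. This is \eqref{honest}. Since
$|C|_2^2=(64/a)(k_\Psi\log p)/n$, the correctness of the test also gives \eqref{ad0}
and \eqref{ad1}.\qed

\medskip
The assumption on $k_0$ served only to verify \eqref{sep}. In particular, a large
multiple of $n^{-1/4}$ is a sufficient separation for all $p$ and all
$\beta_1<\beta_0$ whenever $k_0=o(\sqrt n/\log p)$ and $k_1=o(n/\log p)$, as remarked
in \citet[Section 2.1]{NvdG13}.

\subsection{Remaining proofs}\label{rest}

\subsubsection{An exponential moment of the design}

\begin{lemma}\label{mgf}
Under Condition~\ref{design}, if $\|u\|_\Sigma\le1$, $\|v\|_\Sigma\le1$ and
$|t|\le K^{-2}$, then
\[
E\exp\bigl(t\langle Xu,Xv\rangle\bigr)\le\exp\bigl(nt\,u^T\Sigma v+nK^4t^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $W_i=(Xu)_i(Xv)_i/K^2$. Since $|W_i|\le((Xu)_i^2+(Xv)_i^2)/(2K^2)$, convexity
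gives $Ee^{|W_i|}\le2$. For $|\lambda|\le1$ the exponential series shows that
\[
Ee^{\lambda W_i}\le1+\lambda EW_i+\lambda^2E\bigl(e^{|W_i|}-1\bigr)
\le\exp\bigl(\lambda EW_i+\lambda^2\bigr).
\]
Take $\lambda=K^2t$, multiply over the independent rows, and use
$K^2\sum_iEW_i=nu^T\Sigma v$.
\end{proof}

\subsubsection{The residual inequality}

\begin{lemma}\label{basic}
Assume Condition~\ref{design} and $k_1=o(n/\log p)$. With $P_\theta$-probability
tending to one uniformly in $\theta\in\R^p$, for all $1\le k\le k_1$ and all
$\vartheta\in B_0(k)$,
\[
\|Y-X\vartheta\|^2\ge\|\eps\|^2+\frac{\Lambda^2n}{4}\|\vartheta-\theta\|^2
-16k\log p .
\]
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,p\}$ of size $k\ge1$, let $V_J$ be the span of $\theta$ and
the coordinate vectors $e_j$, $j\in J$. Its dimension is at most $k+1\le2k$. Let
$\Pi_J$ be the orthogonal projection on $XV_J$. Suppose that, for every $J$ with
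$1\le|J|\le k_1$,
\begin{equation}\label{two}
\|\Pi_J\eps\|^2\le8|J|\log p\qquad\text{and}\qquad
\|Xv\|^2\ge\frac n2\|v\|_\Sigma^2\quad\text{for all }v\in V_J .
\end{equation}
Given $\vartheta\in B_0(k)$, choose $J$ of size $k$ containing its support. Then
$v=\theta-\vartheta\in V_J$, and
\[
\|Y-X\vartheta\|^2-\|\eps\|^2=\|Xv\|^2+2\langle\Pi_J\eps,Xv\rangle
\ge\tfrac12\|Xv\|^2-2\|\Pi_J\eps\|^2 .
\]
The claimed inequality follows from \eqref{two} and Condition~\ref{design}(b). It
remains to bound the probability that \eqref{two} fails for a fixed $J$ of size $k$.

Given $X$, the variable $\|\Pi_J\eps\|^2$ is chi-square with at most $2k$ degrees of
freedom, so $E\exp(\|\Pi_J\eps\|^2/4)\le2^k$. By Markov's inequality the first part
of \eqref{two} fails with probability at most $2^kp^{-2k}$.

For the second part, put $q(u,v)=\langle Xu,Xv\rangle/n-u^T\Sigma v$. If
$\|u\|_\Sigma=1$, then Lemma~\ref{mgf} with $t=\pm1/(8K^4)$ and Markov's inequality
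give
\[
P\bigl(|q(u,u)|>1/4\bigr)\le2e^{-n/(64K^4)}.
\]
The unit sphere of a $d$-dimensional Euclidean space has a $1/4$-net of at most
$9^d$ points, by comparison of volumes \citep[Corollary 4.2.13]{V18}. Let $N$ be such
a net in $(V_J,\|\cdot\|_\Sigma)$, so that $|N|\le81^k$. Let $\mu$ be the maximum of
$|q(v,v)|$ over this sphere, which is the operator norm of the symmetric form $q$ on
$V_J$. From $q(v,v)-q(u,u)=q(v-u,v+u)$ we get $\mu\le\max_{u\in N}|q(u,u)|+\mu/2$.
Hence $\mu\le1/2$, and the second part of \eqref{two} holds, except with probability
at most $2\cdot81^ke^{-n/(64K^4)}$.

There are at most $p^k$ sets $J$ of size $k$. The total probability of failure is
therefore at most
\[
\sum_{k\ge1}(2/p)^k+4(81p)^{k_1}e^{-n/(64K^4)},
\]
which does not depend on $\theta$ and tends to zero.
\end{proof}

\subsubsection{Proof of Theorem \ref{full} under Condition \ref{design}}

Keep the notation of Section~\ref{upper}. Let $\hat k$ minimise $R_k+16k\log p$ over
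$1\le k\le k_1$, and put
\[
C=\Bigl\{\vartheta:an\|\vartheta-\hat\theta_{\hat k}\|^2\le
R_{\hat k}+16\hat k\log p-S_0+\sqrt{2m/\alpha}\Bigr\},
\]
with the convention that the empty set has diameter zero. By \eqref{key}, $\theta\in C$
on the event $\mathcal E_\theta\cap\{S_0-\|\eps\|^2\le\sqrt{2m/\alpha}\}$. By
\eqref{anova}, this event has probability at least $1-\alpha-o(1)$, uniformly in
$\theta\in\R^p$.

If $\theta\in B_0(k)$ with $1\le k\le k_1$, then
$R_{\hat k}+16\hat k\log p\le\|\eps\|^2+16k\log p$. So
\[
\frac{an}{4}|C|_2^2\le16k\log p+\bigl|\|\eps\|^2-S_0\bigr|+\sqrt{2m/\alpha}
=O_P\bigl(k\log p+\sqrt m\bigr),
\]
again by \eqref{anova}. The case $k=0$ follows from the case $k=1$, because
$p^{1-\beta_1}=O(n)$ implies $\log p=o(\sqrt m)$.\qed

\begin{thebibliography}{99}

\bibitem[Arias-Castro et~al.(2011)]{ACP11}
Arias-Castro, E., Cand\`es, E.~J. and Plan, Y. (2011). Global testing under sparse
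alternatives: ANOVA, multiple comparisons and the higher criticism.
\emph{Ann. Statist.} \textbf{39} 2533--2556.

\bibitem[Baraud(2004)]{B04}
Baraud, Y. (2004). Confidence balls in Gaussian regression. \emph{Ann. Statist.}
\textbf{32} 528--551.

\bibitem[Birg\'e and Massart(2001)]{BM01}
Birg\'e, L. and Massart, P. (2001). Gaussian model selection.
\emph{J. Eur. Math. Soc.} \textbf{3} 203--268.

\bibitem[Bull and Nickl(2013)]{BN13}
Bull, A.~D. and Nickl, R. (2013). Adaptive confidence sets in $L^2$.
\emph{Probab. Theory Related Fields} \textbf{156} 889--919.

\bibitem[Cai and Guo(2018)]{CG18}
Cai, T.~T. and Guo, Z. (2018). Accuracy assessment for high-dimensional linear
regression. \emph{Ann. Statist.} \textbf{46}. arXiv:1603.03474.

\bibitem[Carpentier(2015)]{C15}
Carpentier, A. (2015). Implementable confidence sets in high dimensional regression.
In \emph{Proceedings of AISTATS 2015}. arXiv:1501.04467.

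\bibitem[Carpentier et~al.(2019)]{CCCTW19}
Carpentier, A., Collier, O., Comminges, L., Tsybakov, A.~B. and Wang, Y. (2019).
Minimax rate of testing in sparse linear regression. \emph{Autom. Remote Control}
\textbf{80}. arXiv:1804.06494.

\bibitem[Carpentier and Nickl(2015)]{CN15}
Carpentier, A. and Nickl, R. (2015). On signal detection and confidence sets for low
rank inference problems. \emph{Electron. J. Stat.} \textbf{9}. arXiv:1507.03829.

\bibitem[Carpentier and Verzelen(2021)]{CV21}
Carpentier, A. and Verzelen, N. (2021). Optimal sparsity testing in linear
regression model. \emph{Bernoulli} \textbf{27}. arXiv:1901.08802.

\bibitem[Hoffmann and Nickl(2011)]{HN11}
Hoffmann, M. and Nickl, R. (2011). On adaptive inference and confidence bands.
\emph{Ann. Statist.} \textbf{39} 2383--2409.

\bibitem[Ingster et~al.(2010)]{ITV10}
Ingster, Y.~I., Tsybakov, A.~B. and Verzelen, N. (2010). Detection boundary in
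sparse regression. \emph{Electron. J. Stat.} \textbf{4} 1476--1526.

\bibitem[Johnstone(2019)]{J19}
Johnstone, I.~M. (2019). \emph{Gaussian Estimation: Sequence and Wavelet Models}.
Book draft, Stanford University.

\bibitem[Nickl and van~de Geer(2013)]{NvdG13}
Nickl, R. and van de Geer, S. (2013). Confidence sets in sparse regression.
\emph{Ann. Statist.} \textbf{41} 2852--2876.

\bibitem[Rigollet and H\"utter(2023)]{RH23}
Rigollet, P. and H\"utter, J.-C. (2023). \emph{High-Dimensional Statistics}. Lecture
notes. arXiv:2310.19244.

\bibitem[Vershynin(2018)]{V18}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge Univ. Press,
Cambridge.

\bibitem[Zhou et~al.(2023)]{ZLZ23}
Zhou, K., Li, K.-C. and Zhou, Q. (2023). Honest confidence sets for
high-dimensional regression by projection and shrinkage.
\emph{J. Amer. Statist. Assoc.} \textbf{118}. arXiv:1902.00535.

\end{thebibliography}
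\end{document}
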